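\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\Lg}{{}^L\mathfrak g}
\newcommand{\Oint}{\mathcal O_{\mathrm{int}}}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Langlands branching multiplicities and Weyl numerators.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of McGerty's theorem that the Langlands branching multiplicities of a symmetrizable Kac-Moody algebra are tensor product multiplicities. We project the Weyl numerator of a tensor product to the dual weight lattice, and obtain the existence, positivity and value of the multiplicities in a single step.
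\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a symmetrizable Kac-Moody algebra with weight lattice $X$. The weight lattice of its Langlands dual $\Lg$ can be realized as a sublattice $X^*\subset X$, and we write $\Pi$ for the operation of deleting from a character all terms whose weights lie outside $X^*$. For $\g$ of finite type, Frenkel and Hernandez \cite{FH} showed that $\Pi$ sends an irreducible character $\chi(\lambda)$ of $\g$ to an integral combination of irreducible characters of $\Lg$,
\begin{equation}
\label{expansion}
\Pi(\chi(\lambda)) = \sum_{\mu} m_\mu^\lambda\,\chi^L(\mu).
\end{equation}
They conjectured that the $m_\mu^\lambda$ are nonnegative, and asked for their values. McGerty \cite[Theorem 5.5]{McG} settled both questions, for every symmetrizable $\g$, by proving that
\begin{equation}
\label{rule}
m_\mu^\lambda = c_{\rho^L-\rho,\lambda}^{\mu+\rho^L-\rho},
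\end{equation}
where $\rho,\rho^L$ are the two Weyl vectors and $c$ denotes a tensor product multiplicity for $\g$. A note added to \cite{FH} after publication credits the positivity to earlier work of Littelmann; see \cite{Li} for his contraction of modules. In this note we give a simpler proof of (\ref{rule}).

The proof in \cite{McG} starts from an expansion (\ref{expansion}), splits $\chi(\lambda)$ into $\Pi(\chi(\lambda))$ and a remainder, and multiplies each part by $\chi(\rho^L-\rho)$. The first product is computed by a Steinberg-type factorization of characters, obtained from the product formula for the Weyl denominator. The second is expanded by Brauer's formula, and the resulting Weyl characters of non-dominant weights are straightened to show that they do not interfere with the first. The closest later work that we know is that of Gros and Kaneda \cite[3.3]{GK} and Andersen \cite[\S 4]{A}, who treat the analogue for a reductive group with $X^*=pX$. They deduce it from the Steinberg module in characteristic $p$, and also express the multiplicities as alternating sums of weight multiplicities, by formulas of Brauer's type.

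The two parts need separate treatment in \cite{McG} because $\Pi$ does not commute with multiplication by $\chi(\rho^L-\rho)$. However, the Weyl \emph{numerator} of $\chi(\rho^L-\rho)$ is the Weyl \emph{denominator} of $\Lg$. It is supported on $X^*$, so $\Pi$ does commute with multiplication by it. Moreover, $\Pi$ either kills a Weyl numerator of $\g$ or leaves it unchanged, and the ones which survive are exactly the Weyl numerators of $\Lg$. We therefore apply $\Pi$ to the numerator of a tensor product, and read off the theorem. There is no remainder to control, no straightening and no factorization lemma, and the expansion (\ref{expansion}) comes out of the proof instead of going into it. The only results used are complete reducibility and the Weyl-Kac formula, both of which \cite{McG} also uses.

The statement, and with it the idea of tensoring with the module of highest weight $\rho^L-\rho$, is McGerty's. Reading the numerators of one root system in terms of another is a familiar device, used for instance in \cite{GKRS} for subalgebras of equal rank. Our contribution is only the shorter route.

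In Section \ref{background} we fix notation and state the two standard results. Section \ref{branching} contains the proof. In Section \ref{duality} we record the consequence for representations.

\section{Root Data and Modified Root Data}
\label{background}

We work in the generality of \cite[\S 5]{McG}. Let $C=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, and let $d_i$ be positive integers with $d_ia_{ij}=d_ja_{ji}$. Fix a root datum $(X,Y,I)$ for $C$. Thus $X$ and $Y$ are dual lattices, containing linearly independent simple roots $\alpha_i\in X$ and linearly independent simple coroots $\check\alpha_i\in Y$, with $\langle\check\alpha_i,\alpha_j\rangle=a_{ij}$. As in \cite{McG}, we take $X$ to contain fundamental weights $\varpi_i$, which can be arranged by enlarging it inside $\mathbb Q\otimes X$. Let $\g$ be the associated complex Kac-Moody algebra, $W$ its Weyl group and $\varepsilon$ the sign character of $W$. We write $X^+$ for the set of dominant weights, and $\mu\leq\lambda$ when $\lambda-\mu\in\sum_i\mathbb N\alpha_i$.

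\begin{definition}[{\cite[2.2.4--2.2.5]{L93}}]
Fix a positive integer $\ell$, and define $l_i>0$ by $l_i\Z=\{n\in\Z: nd_i\in\ell\Z\}$. The $\ell$-modified root datum has weight lattice, simple roots and simple coroots
\[
X^*=\{\lambda\in X:\langle\check\alpha_i,\lambda\rangle\in l_i\Z \text{ for all } i\},
\qquad \alpha_i^*=l_i\alpha_i,\qquad \check\alpha_i^*=l_i^{-1}\check\alpha_i.
\]
We denote its Kac-Moody algebra by $\Lg$.
\end{definition}

Here $\alpha_j^*\in X^*$ because $l_ja_{ij}d_i=l_jd_ja_{ji}\in\ell\Z$. The new Cartan matrix is $(l_ja_{ij}/l_i)$, and it is symmetrized by $(l_i^2d_i)$. If every $d_i$ divides $\ell$ it equals $C^t$, and $\Lg$ is the Langlands dual of $\g$, but we allow any $\ell$.

Since $\langle\check\alpha_i^*,\lambda\rangle\alpha_i^*=\langle\check\alpha_i,\lambda\rangle\alpha_i$, the two data have the same simple reflections. Hence the finite index subgroup $X^*\subset X$ is $W$-stable, and $W$ is also the Weyl group of $\Lg$, with the same sign character. The dominant weights of $\Lg$ form the set $X^*\cap X^+$. We put
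\[
\rho=\sum_i\varpi_i,\qquad \rho^L=\sum_i l_i\varpi_i\in X^*,\qquad \sigma=\rho^L-\rho\in X^+,
\]
so that $\rho$ and $\rho^L$ are Weyl vectors for $\g$ and $\Lg$.

\subsection{Characters}

Let $\mathcal E$ be the ring of formal sums $\sum_{\lambda\in X}a_\lambda e^\lambda$, $a_\lambda\in\Z$, supported in a finite union of cones $D(\mu)=\{\lambda:\lambda\leq\mu\}$. In every infinite sum below, the terms are supported in one such finite union and each weight occurs in only finitely many terms. As intervals for $\leq$ are finite, such sums can be multiplied termwise by an element of $\mathcal E$. Define
\[
\Pi\colon\mathcal E\to\mathcal E,\qquad \Pi\Big(\sum_{\lambda\in X}a_\lambda e^\lambda\Big)=\sum_{\lambda\in X^*}a_\lambda e^\lambda .
\]
For $\gamma\in\rho+X^+$, the weights $w(\gamma)$, $w\in W$, are distinct and $\leq\gamma$, and only $\gamma$ is dominant \cite[Proposition 3.12]{Kac}. Thus the Weyl numerator
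\[
J_\gamma=\sum_{w\in W}\varepsilon(w)e^{w(\gamma)}=e^\gamma(1+\text{lower terms})
\]
lies in $\mathcal E$, and it is invertible there by the geometric series.

Let $\Oint(\g)$ be the category of integrable weight modules with finite dimensional weight spaces and character $\chi(V)$ in $\mathcal E$. It is closed under tensor products. For $\nu\in X^+$, let $\nabla(\nu)$ be the simple module of highest weight $\nu$ and $\chi(\nu)$ its character. We write $\nabla^L(\mu)$ and $\chi^L(\mu)$ for their counterparts for $\Lg$; these characters also lie in $\mathcal E$. We use the following two results.

\smallskip
\noindent\textit{Complete reducibility} \cite[\S 10.7]{Kac}. Every $M$ in $\Oint(\g)$ is a direct sum of modules $\nabla(\nu)$, $\nu\in X^+$, with finite multiplicities $[M:\nabla(\nu)]$. We set $c_{\nu_1,\nu_2}^{\nu}=[\nabla(\nu_1)\otimes\nabla(\nu_2):\nabla(\nu)]$.

\smallskip
\noindent\textit{The Weyl-Kac formula} \cite[\S 10.4]{Kac}, for $\g$ and for $\Lg$. For $\nu\in X^+$ and $\mu\in X^*\cap X^+$,
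\begin{equation}
\label{WK}
J_\rho\,\chi(\nu)=J_{\nu+\rho},\qquad J_{\rho^L}\,\chi^L(\mu)=J_{\mu+\rho^L}.
\end{equation}

\section{On the branching rule: Weyl numerators.}
\label{branching}

We prove the rule for all modules in $\Oint(\g)$ at once.

\begin{theorem}
\label{main}
For every $V$ in $\Oint(\g)$,
\begin{equation}
\label{mainformula}
\Pi(\chi(V))=\sum_{\mu\in X^*\cap X^+}[\nabla(\sigma)\otimes V:\nabla(\mu+\sigma)]\;\chi^L(\mu),
\end{equation}
and this is the only expansion of $\Pi(\chi(V))$ in the $\chi^L(\mu)$. In particular, for every $\lambda\in X^+$ the expansion (\ref{expansion}) exists, and
\[
m_\mu^\lambda=c_{\rho^L-\rho,\lambda}^{\mu+\rho^L-\rho}\geq 0 .
\]
\end{theorem}

\begin{proof}
Put $c_\nu=[\nabla(\sigma)\otimes V:\nabla(\nu)]$, so that $\chi(\sigma)\chi(V)=\sum_{\nu}c_\nu\chi(\nu)$. Multiplying by $J_\rho$ and using (\ref{WK}) for $\g$ gives
\begin{equation}
\label{numerators}
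J_{\rho^L}\,\chi(V)=\sum_{\nu\in X^+}c_\nu J_{\nu+\rho}.
\end{equation}

Apply $\Pi$ to this identity. Since $X^*$ is $W$-stable, $J_\gamma$ is supported inside $X^*$ if $\gamma\in X^*$, and outside $X^*$ otherwise. In particular $J_{\rho^L}$ is supported in the subgroup $X^*$, so the left side becomes $J_{\rho^L}\Pi(\chi(V))$. On the right, precisely the terms with $\nu+\rho\in X^*$ survive. This condition says that each $\langle\check\alpha_i,\nu+\rho\rangle$ is a positive multiple of $l_i$, that is, $\nu+\rho=\mu+\rho^L$ with $\mu\in X^*\cap X^+$. Hence
\begin{equation}
\label{projected}
J_{\rho^L}\,\Pi(\chi(V))=\sum_{\mu\in X^*\cap X^+}c_{\mu+\sigma}J_{\mu+\rho^L}.
\end{equation}
Dividing by the unit $J_{\rho^L}$ and using (\ref{WK}) for $\Lg$ gives (\ref{mainformula}).

Finally, in any expansion $\Pi(\chi(V))=\sum_\mu m_\mu\chi^L(\mu)$, the integer $m_\mu$ is by (\ref{WK}) the coefficient of $e^{\mu+\rho^L}$ in $J_{\rho^L}\Pi(\chi(V))$, so it is uniquely determined.
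\end{proof}

\begin{remark}
\label{leading}
The weights of $\nabla(\sigma)\otimes\nabla(\lambda)$ are all $\leq\lambda+\sigma$, and $\lambda+\sigma$ has multiplicity one. Thus $m_\mu^\lambda=0$ unless $\mu\leq\lambda$, and $m_\lambda^\lambda=1$ when $\lambda\in X^*\cap X^+$. This gives the triangular form in which the expansion is stated in \cite{FH} and \cite{McG}.
\end{remark}

\begin{remark}
Taking the coefficient of $e^{\mu+\rho^L}$ in (\ref{projected}) shows that the multiplicity of $\chi^L(\mu)$ also equals
\[
\sum_{w\in W}\varepsilon(w)\dim V_{\mu+\rho^L-w(\rho^L)}.
\]
This is the Kac-Moody form of the alternating sums in \cite[3.3]{GK} and \cite[\S 4]{A}. The proof above does not pass through it.
\end{remark}

\begin{example}
Let $\g$ be of type $G_2$, with $\alpha_1$ long, $(d_1,d_2)=(3,1)$ and $\ell=3$. Then $X^*=\Z\varpi_1+3\Z\varpi_2$ and $\sigma=2\varpi_2$. For the adjoint representation $V=\nabla(\varpi_1)$, the product $\nabla(\sigma)\otimes V$ has six simple summands, of dimensions $7,14,27,64,77,189$. Writing $J_{a,b}$ for $J_{a\varpi_1+b\varpi_2}$, equation (\ref{numerators}) reads
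\[
J_{1,3}\,\chi(\varpi_1)=J_{1,2}+J_{2,1}+J_{1,3}+J_{2,2}+J_{1,4}+J_{2,3}.
\]
Only $J_{1,3}$ and $J_{2,3}$ survive $\Pi$, so $\Pi(\chi(\varpi_1))=\chi^L(\varpi_1)+\chi^L(0)$. This agrees with the computation in \cite[\S 2.1]{FH}.
\end{example}

\section{Consequences for representations}
\label{duality}

For $V$ in $\Oint(\g)$, let $c^*(V)=\bigoplus_{\mu\in X^*}V_\mu$. As observed in \cite{McG}, positivity implies that this space carries an action of $\Lg$, with no restriction on the Cartan matrix.

\begin{cor}
The graded space $c^*(V)$ admits the structure of a module in $\Oint(\Lg)$ whose weight spaces are the $V_\mu$, $\mu\in X^*$. If $\lambda\in X^*\cap X^+$, then $\nabla^L(\lambda)$ occurs exactly once as a summand of $c^*(\nabla(\lambda))$.
\end{cor}

\begin{proof}
By Theorem \ref{main}, the integrable $\Lg$-module
\[
V^L=\bigoplus_{\mu\in X^*\cap X^+}\operatorname{Hom}_\g\big(\nabla(\mu+\sigma),\nabla(\sigma)\otimes V\big)\otimes\nabla^L(\mu)
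\]
has character $\Pi(\chi(V))$, so it is isomorphic to $c^*(V)$ as a graded space. To see that it lies in $\Oint(\Lg)$, note that every element of $X^*\cap D(\nu)$ lies in $\nu'-\sum_i\mathbb N\alpha_i^*$ for one of the finitely many weights $\nu'=\nu-\sum_i r_i\alpha_i\in X^*$ with $0\leq r_i<l_i$. The last assertion is Remark \ref{leading}.
\end{proof}

\begin{remark}
The action obtained in this way depends on a choice of graded isomorphism $V^L\cong c^*(V)$. Under a mild hypothesis, \cite[\S 4]{McG} constructs a specific action from the splitting of the quantum Frobenius map, and in finite type \cite[\S 6]{McG} interprets (\ref{rule}) using tilting modules. We neither use nor reprove those constructions.
\end{remark}

\end{document}
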